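# An Asymptotically Optimal Direct Coupling Quantum Observer for a Finite Level System, including Quantum Jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the least mean square error with which a direct coupling quantum observer can track a finite level plant that jumps between its levels at a small rate $\gamma$. The observer may have any dimension, may be nonlinear and time varying, and may use any measurements and feedback. The only constraint is a bound $g$ on the root mean square fluctuation of the operator which couples it to the plant. It is shown that the least error is asymptotic to $CS\gamma/g$, where $S$ is an explicit function of the plant and $C=1.376\ldots$ is determined by the first zero of the Airy function. This limit is approached by time invariant finite level observers with photon counting. Also, linear observers with homodyne detection are shown to fall short of it. Their least error has order $(\gamma/g)^{2/3}$ with a Kalman filter and $(\gamma/g)\sqrt{\log(g/\gamma)}$ with an optimal nonlinear filter.

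## I. Introduction

Coherent quantum observers which are coupled to the plant through an interaction Hamiltonian were studied in [1] for linear plants and in [2] for a qubit. In [3], Petersen and Huntington added homodyne detection to the harmonic oscillator observer of [2]. They showed that the plant variable of interest is undisturbed, and they derived a Kalman filter which is its minimum variance linear unbiased estimator. Their plant variable is constant in time. They note that weaker damping of the observer reduces the noise but slows the convergence, and they leave this trade-off open. Later, [4] optimized direct coupling observers for linear plants, and [5] gave the optimal linear filter for a class of plants which includes dissipative finite level systems.

The coupling used in [3] also appears in longitudinal qubit readout [6]. The papers [7]–[9] treat optimal nonlinear processing of the record of a relaxing qubit, and [10] shows that the optimal filter for a slow Markov chain in white noise has error probability of order $\gamma\log(1/\gamma)$. In these filtering results, the detector is fixed. Limits which hold for all detectors are given in [11] for Gaussian waveforms and in [12] for noisy probes, but the regularity assumptions of [12] exclude signals which jump. The papers [13], [14] consider a single change point, in a sequence of states and in a Hamiltonian respectively.

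In this paper, we allow the plant of [3] to have any finite number of levels and to jump between them, and we optimize over the observer as well as the filter. For small $\gamma/g$, the results are as follows.

| Observer and filter | Least mean square error | Theorem |
|---|---|---|
| Linear observer, homodyne detection, linear filter | order $(\gamma/g)^{2/3}$ | 3 |
| Linear observer, homodyne detection, any filter | order $(\gamma/g)\sqrt{\log(g/\gamma)}$ | 3 |
| Any observer, measurement and filter | $(CS+o(1))\,\gamma/g$ | 1, 2 |

Thus the observer constructed here improves on every design of the type in [3], [5] by a factor of order $(g/\gamma)^{1/3}$, and no other observer can improve the leading constant. To our knowledge, no sharp limit over all observers was previously known for tracking a jump process.

The constant $C$ is that of Kiukas, Ruschhaupt, Schmidt and Werner [15]. They proved that the mean arrival time at an absorbing detector is at least $C/\Delta E$ when absorption is certain, and that a two level system gives the value $\sqrt2/\Delta E$. Their setting has a known starting time, a constant Hamiltonian, and a detector which does not respond to the initial state. A general observer has none of these properties, and it may give false alarms or intermediate estimates. We use their Airy ground state problem in a different argument which covers these possibilities. Related ground state arguments appear in [16], [17]. Our construction reverses the dilation used in [15], and it uses the nulling principle of Kennedy's receiver [18].

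## II. Direct Coupling Observers for a Plant with Quantum Jumps

We begin with the plant. It has $d\ge2$ levels, and its variable of interest is
$$z_p=\sum_{i=1}^d z_i|i\rangle\langle i|,$$
where the $z_i$ are distinct. The plant Hamiltonian commutes with $z_p$. Transitions are caused by the coupling operators $\sqrt{\gamma q_{ij}}\,|j\rangle\langle i|$, $i\ne j$, which couple the plant to vacuum fields that the observer cannot access. We assume that the rates $q_{ij}$ define an irreducible Markov chain with stationary distribution $\pi$. The plant of [3] is the case $d=2$, $\gamma=0$.

We set $q_{ii}=0$, $q_i=\sum_jq_{ij}$, $\bar q=\max_iq_i$ and $\Delta_{ij}=|z_i-z_j|$. The least and greatest values of $\Delta_{ij}$ for $i\neq j$ are denoted by $\delta$ and $\Delta$. Also, we define
$$s_i=\sum_jq_{ij}\Delta_{ij},\qquad S=\Big(\sum_i\pi_is_i^{2/3}\Big)^{3/2},\qquad C=2(a/3)^{3/2},\tag{1}$$
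where $-a=-2.3381\ldots$ is the first zero of the Airy function $\mathrm{Ai}$. The imaginary unit is written $\mathbf i$.

We now turn to the observer. Let $\mathfrak H$ be a separable Hilbert space containing the observer, its fields, detectors and feedback controllers, and a purification of their initial state. This initial state is a unit vector $\Omega$, independent of the plant. The coupling Hamiltonian is $z_pX$, where $X$ is self-adjoint on $\mathfrak H$. In the interaction picture of the uncoupled dynamics, it becomes $z_pX(t)$. The diagonal blocks $\rho_i=\langle i|\rho|i\rangle$ of the joint state then satisfy the closed equations
$$\dot\rho_i=-\mathbf iz_i[X(t),\rho_i]+\gamma\sum_j(q_{ji}\rho_j-q_{ij}\rho_i).\tag{2}$$
These are also the equations for an observer driven by the Hamiltonian $\zeta(t)X(t)$, where $\zeta(t)\in\{z_1,\dots,z_d\}$ is a classical Markov chain with rates $\gamma q_{ij}$. Hence, as in [3], the observer does not affect the statistics of $z_p$, and we may compute the estimation error by conditioning on the path $\zeta$.

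We require only the following two properties of an observer.

**(O1)** Each right continuous step path $\zeta$ defines a strongly continuous unitary propagator $V_\zeta(t,s)$, which depends only on the values of $\zeta$ on $[s,t)$. The vector $\psi_\zeta(t)=V_\zeta(t,0)\Omega$ lies in the domain of $X(t)$, the function $X(t)\psi_\zeta(t)$ is right continuous and locally bounded, and
$$\psi_\zeta(t)=\Omega-\mathbf i\int_0^t\zeta(s)X(s)\psi_\zeta(s)\,ds.$$

**(O2)** The estimate $\hat z(t)$ is a measurable family of commuting self-adjoint operators. The spectral projections of $\hat z(t)$ commute with $V_\zeta(t'',t')$ whenever $t\le t'\le t''$.

Property (O1) is the Schrödinger equation. For observers described by quantum stochastic differential equations (QSDEs), it follows from the Dyson series when $X$ is bounded, and from the Weyl relations when the observer is linear. Property (O2) says that the estimate is a recorded quantity which cannot be altered afterwards. This is the usual nondemolition property of a measured output; e.g., see [19].

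The mean square error is
$$\mathcal J=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\,\big\|(\hat z(t)-\zeta(t))\psi_\zeta(t)\big\|^2dt,$$
where $\mathbb E$ is the expectation over $\zeta$.

Some bound on the coupling is needed, since otherwise the observer could be made arbitrarily fast. Let $v_\zeta(t)$ be the variance of $X(t)$ in the state $\psi_\zeta(t)$. We call an observer *admissible* if
$$\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\,v_\zeta(t)\,dt\le g^2.\tag{3}$$
This holds if $\|X\|\le g$. For the observer of [3], started in the vacuum, $X=\beta^Tx_o$ and (3) holds with $g=\|\beta\|$, whatever the damping.

Let $\mathcal J^*$ be the infimum of $\mathcal J$ over all admissible observers, which may depend on $\gamma$. By rescaling time, $\mathcal J^*$ depends on $\gamma$ and $g$ only through $\gamma/g$. We therefore fix $g$ and let $\gamma\to0$.

## III. A Lower Bound on the Error of Any Observer

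We first establish an inequality for estimating the time of a single jump when early estimates are heavily penalized. For $M\ge1$, let $\ell_M(t)=t_++Mt_-$, where $t_\pm=\max(\pm t,0)$. Define
$$a_M=\inf\Big\{\int_{\mathbb R}\big(|f'|^2+\ell_M|f|^2\big)dt:\ f\in H^1(\mathbb R),\ \|f\|_2=1\Big\}.$$
Recall that $a$ is the lowest eigenvalue of $-d^2/dt^2+t$ on $(0,\infty)$ with a Dirichlet condition at $0$. The corresponding eigenfunction is $\mathrm{Ai}(t-a)$.

**Lemma 1.** *We have $a_M\le a$, and $a_M\to a$ as $M\to\infty$.*

*Proof.* Extending the Airy eigenfunction by zero gives $a_M\le a$. Also, $a_M$ is nondecreasing in $M$. Choose normalized functions $f_M$ whose energy is at most $a_M+1/M$. They are bounded in $H^1$, and $\int|t||f_M|^2dt$ is bounded. Hence a subsequence converges weakly in $H^1$ and strongly in $L^2$ to a normalized function $f$.

Since $\int t_-|f_M|^2dt\le(a+1)/M$, the function $f$ vanishes for $t\le0$. Lower semicontinuity now gives
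$$a\le\int_0^\infty\big(|f'|^2+t|f|^2\big)dt\le\lim_{M\to\infty} a_M.\qquad\blacksquare$$

**Lemma 2.** *Let $N$ be a bounded self-adjoint operator on $\mathfrak H$, and let $\Psi(\nu)$, $0\le\nu\le h$, be a Lipschitz curve of unit vectors. Then for every $\lambda>0$,*
$$\int_0^h\Big(\langle\Psi,\ell_M(N-\nu)\Psi\rangle+\lambda\|\Psi'\|^2\Big)d\nu\ \ge\ a_M\lambda^{1/3}h-7\lambda^{2/3}.\tag{4}$$

*Proof.* If $h<2\lambda^{1/3}$, the right side is negative. Otherwise, let $f$ vanish outside $[0,h]$, equal $1$ on $[\lambda^{1/3},h-\lambda^{1/3}]$, and be linear on the two remaining intervals. Set $u=f\Psi$.

By the spectral theorem, we may represent $\mathfrak H$ as an $L^2$ space on which $N$ is multiplication by a function $n(\xi)$. For almost every $\xi$, the function $u(\cdot,\xi)$ belongs to $H^1(\mathbb R)$. We apply the definition of $a_M$ to this function, with $t=\lambda^{-1/3}(n(\xi)-\nu)$, and integrate over $\xi$. This gives
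$$\int\Big(\langle u,\ell_M(N-\nu)u\rangle+\lambda\|u'\|^2\Big)d\nu\ge a_M\lambda^{1/3}\int f^2d\nu\ge a_M\lambda^{1/3}(h-2\lambda^{1/3}).$$
Since $\mathrm{Re}\langle\Psi,\Psi'\rangle=0$, we have $\|u'\|^2=f'^2+f^2\|\Psi'\|^2$. The result follows from $f\le1$, $\lambda\int f'^2d\nu=2\lambda^{2/3}$ and $2a+2<7$. ∎

We now apply this inequality to the jumps of the plant.

**Theorem 1.** *The least error over all admissible observers satisfies*
$$\liminf_{\gamma\to0}\ \mathcal J^*/\gamma\ \ge\ CS/g.$$

*Proof.* Fix $h>0$, $\mu>0$ and $0<\varepsilon<\delta$. Set
$$\theta=e^{-\gamma\bar qh},\qquad M=\frac{\varepsilon^2}{\gamma\bar qh\Delta^2},\qquad w_{ij}=(\Delta_{ij}-\varepsilon)^2,$$
and take $\gamma$ small enough that $M\ge1$.

Consider any admissible observer, and divide time into windows of length $h$. We take one window, label it $[0,h]$, and condition on the path up to its start. Suppose that the plant is then in level $i$.

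Let $\zeta_0$ be the continuation of the path with no jump in the window. Let $\zeta_{j\nu}$ be the continuation with one jump, to level $j$ at time $\nu$. The first has conditional probability at least $\theta$, and the second has conditional probability density at least $\theta\gamma q_{ij}$.

Let $E_0$ and $E_j(\nu)$ be the integrals over the window of the mean square error along these paths, and write $v=v_{\zeta_0}$. Let $\mathcal E$ and $\mathcal V$ be the conditional expectations of the integrals over the window of the squared error and of $v_\zeta$. Then
$$\mathcal E\ge\theta\Big(E_0+\gamma\sum_jq_{ij}\int_0^hE_j(\nu)\,d\nu\Big),\qquad\mathcal V\ge\theta\int_0^hv(\nu)\,d\nu.\tag{5}$$

*Step 1: Dependence of the final state on the jump time.* Let $V_j$ be the propagator for the constant path $z_j$, and define
$$\Psi_j(\nu)=\psi_{\zeta_{j\nu}}(h)=V_j(h,\nu)\psi_{\zeta_0}(\nu).$$
This function is continuous, and for small $r>0$,
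$$\Psi_j(\nu+r)-\Psi_j(\nu)=V_j(h,\nu+r)\big[\psi_{\zeta_0}(\nu+r)-\psi_{\zeta_{j\nu}}(\nu+r)\big].$$
The two states in the bracket agree at time $\nu$. By (O1), $\Psi_j$ therefore has the right derivative
$$\mathbf i(z_j-z_i)V_j(h,\nu)X(\nu)\psi_{\zeta_0}(\nu).$$
This derivative is bounded, so $\Psi_j$ is Lipschitz. We multiply $\Psi_j(\nu)$ by the phase $\exp\big(-\mathbf i(z_j-z_i)\int_0^\nu\langle X(t)\rangle dt\big)$, where the mean is taken along $\zeta_0$. This changes no expectation, and it gives
$$\|\Psi_j'(\nu)\|^2=\Delta_{ij}^2\,v(\nu)\quad\text{for almost every }\nu.\tag{6}$$

*Step 2: An estimate of the jump time.* Let $\Pi(t)$ be the spectral projection of $\hat z(t)$ for the interval $[z_i-\varepsilon,z_i+\varepsilon]$, and let $N=\int_0^h\Pi(t)dt$. Then
$$N-\nu=\int_\nu^h\Pi(t)\,dt-\int_0^\nu(I-\Pi(t))\,dt.$$
The two integrals are commuting positive operators. Hence the first dominates $(N-\nu)_+$ and the second dominates $(N-\nu)_-$.

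By (O2), the expectation of $\Pi(t)$ in $\Psi_j(\nu)$ equals its expectation in $\psi_{\zeta_{j\nu}}(t)$. For $t>\nu$, the squared error is at least $w_{ij}$ on the range of $\Pi(t)$. For $t<\nu$, the state equals $\psi_{\zeta_0}(t)$, and the squared error is at least $\varepsilon^2$ on the range of $I-\Pi(t)$. Thus, in the state $\Psi_j(\nu)$,
$$\langle(N-\nu)_+\rangle\le E_j(\nu)/w_{ij},\qquad\langle(N-\nu)_-\rangle\le E_0/\varepsilon^2.$$
Our choice of $M$ ensures that $\gamma hM\sum_jq_{ij}w_{ij}\le\varepsilon^2$. It follows from (5) that
$$\mathcal E\ge\theta\gamma\sum_jq_{ij}w_{ij}\int_0^h\langle\Psi_j,\ell_M(N-\nu)\Psi_j\rangle\,d\nu.\tag{7}$$

*Step 3: Combining the bounds.* Define
$$s_i^\varepsilon=\sum_{j\ne i}q_{ij}w_{ij}/\Delta_{ij},\qquad\lambda_{ij}=\frac{\mu}{s_i^\varepsilon\Delta_{ij}^3},$$
so that $\sum_{j\neq i}q_{ij}w_{ij}\lambda_{ij}\Delta_{ij}^2=\mu$. We apply Lemma 2 to each $\Psi_j$ with $\lambda=\lambda_{ij}$, multiply by $\theta\gamma q_{ij}w_{ij}$, and sum over $j$. Using (5)–(7), we obtain
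$$\mathcal E+\mu\gamma\mathcal V\ge\theta\gamma\big(a_M\mu^{1/3}(s_i^\varepsilon)^{2/3}h-c_0\big),$$
where $c_0$ depends only on $\mu$, $\varepsilon$, the $z_i$ and the $q_{ij}$.

We average over the earlier path and over the windows. The distribution of the level at the start of a window converges to $\pi$, so (3) gives
$$\mathcal J/\gamma\ \ge\ \theta\Big(a_M\mu^{1/3}\sum_i\pi_i(s_i^\varepsilon)^{2/3}-c_0/h\Big)-\mu g^2.$$
The right side does not depend on the observer. We let $\gamma\to0$ and use Lemma 1, then let $h\to\infty$, and then let $\varepsilon\to0$. This yields
$$\liminf_{\gamma\to0}\mathcal J^*/\gamma\ge a\mu^{1/3}S^{2/3}-\mu g^2.$$
For $\mu=(a/3)^{3/2}S/g^3$, the right side equals $CS/g$. ∎

## IV. A Finite Level Observer Which Attains the Bound

We now construct an observer which is at rest while its estimate is correct, and which emits a photon soon after each jump of the plant. We first design the distribution of the emission time. For orthonormal vectors $u_0,u_1$, write
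$$Y=\mathbf i\big(|u_1\rangle\langle u_0|-|u_0\rangle\langle u_1|\big).$$

**Lemma 3.** *For each $\varepsilon>0$, there exist a finite dimensional Hilbert space $F=\mathrm{span}\{u_0,u_1\}\oplus F'$, a vector $\chi\in F'$, and a self-adjoint operator $R$ with $Ru_0=0$ and $\langle u_1,Ru_1\rangle=0$, such that*
$$A=-\mathbf i(Y+R)-\tfrac12|\chi\rangle\langle\chi|$$
*is Hurwitz and*
$$\tau:=\int_0^\infty\|e^{At}u_0\|^2dt\le C+\varepsilon,\qquad\int_0^\infty|\langle\chi,e^{At}u_0\rangle|^2dt=1.$$

*Proof.* For real normalized $\phi$ on $(0,\infty)$, consider the quantity $\|\phi'\|_2\int t\phi^2dt$, which is invariant under rescaling of time. For the Airy eigenfunction, $\|\phi'\|_2^2+\int t\phi^2dt=a$. The inequality of arithmetic and geometric means then shows that this quantity is at most $C$. By density, it is less than $C+\varepsilon$ for some $\phi_0\in C_c^\infty(0,\infty)$.

The function $\phi_0(-\log x)/(x(1-x)^2)$ is smooth on $[0,1]$. We approximate it in $C^1$ by a real polynomial $P$, and set
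$$\phi(t)=e^{-t}(1-e^{-t})^2P(e^{-t}).$$
Then $e^t(\phi-\phi_0)$ and $e^t(\phi'-\phi_0')$ are uniformly as small as we wish. After normalizing and rescaling time, we obtain a real linear combination $\phi$ of decaying exponentials with
$$\phi(0)=\phi'(0)=0,\qquad\|\phi\|_2=\|\phi'\|_2=1,\qquad\int_0^\infty t\phi^2dt\le C+\varepsilon.$$

Let $F\subset L^2(0,\infty)$ be the complex span of these exponentials, and let $A=d/dt$ on $F$. This operator is Hurwitz. Define $\chi\in F$ by $\langle\chi,f\rangle=f(0)$. Integration by parts gives $A+A^\dagger=-|\chi\rangle\langle\chi|$. Hence
$$H=\mathbf i\big(A+\tfrac12|\chi\rangle\langle\chi|\big)$$
is self-adjoint.

The vectors $u_0=\phi$ and $u_1=\phi'$ are orthonormal and are orthogonal to $\chi$. Also, $Hu_0=\mathbf iu_1=Yu_0$ and $\langle u_1,Hu_1\rangle=\mathbf i\int\phi'\phi''dt=0$. Thus $R=H-Y$ has the required properties. Finally, $e^{At}u_0=\phi(t+\cdot)$. This gives $\tau=\int t\phi^2dt$ and $\langle\chi,e^{At}u_0\rangle=\phi(t)$. ∎

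The observer must produce this response for every possible transition, although the transitions have different sizes. We achieve this by giving it one branch for each new level. The coupling itself detunes all branches except the correct one.

The observer space is $\bigoplus_{m=1}^dF_m$, where the block $F_m$ corresponds to the estimate $z_m$ and
$$F_m=\mathrm{span}\{u_0^m,u_1^m\}\oplus\bigoplus_{j\ne m}F'_{mj}.$$
Here each branch $F'_{mj}$ is a copy of $F'$, with orthogonal projection $P_{mj}$. Let $Y_m$, $R_{mj}$ and $\chi_{mj}$ be the copies of $Y$, $R$ and $\chi$ in $\mathrm{span}\{u_0^m,u_1^m\}\oplus F'_{mj}$, the operators being extended by zero.

Given positive parameters $g_m$, $\Lambda$ and $\eta$, we set $\omega_{mj}=g_m\Delta_{mj}$ and define
$$
\begin{aligned}
X&=\sum_m\Big(g_mY_m+\Lambda\sum_{j\ne m}P_{mj}\Big),\\
\mathcal H_o&=\sum_m\Big(-z_mg_mY_m+\sum_{j\ne m}(\omega_{mj}R_{mj}-\Lambda z_jP_{mj})\Big),\\
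L_{mj}&=\sqrt{\omega_{mj}}\,|u_0^j\rangle\langle\chi_{mj}|,\qquad j\ne m.
\end{aligned}\tag{8}
$$
Here $\mathcal H_o$ is the observer Hamiltonian. Each $L_{mj}$ couples the observer to a separate vacuum field, whose output is measured by a photon counter. We also include reset operators $\sqrt\eta\,|u_0^m\rangle\langle f|$, where $f$ runs over an orthonormal basis of the orthogonal complement of $u_0^m$ in $F_m$.

The observer starts in $u_0^1$ with $\hat z=z_1$. After a count in the channel $L_{mj}$, the estimate is set to $z_j$. Only these counts change the block. Hence the estimate has the same joint distribution with $z_p$ as the operator $Z$ which equals $z_m$ on $F_m$.

**Theorem 2.** *For each $\varepsilon'>0$, there is an observer of the form (8), independent of $\gamma$, which for all sufficiently small $\gamma$ is admissible and satisfies $\mathcal J\le(1+\varepsilon')CS\gamma/g$. Consequently,*
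$$\lim_{\gamma\to0}\ \frac{\mathcal J^*}{\gamma}=\frac{CS}{g}=\frac2g\Big(\frac a3\sum_i\pi_is_i^{2/3}\Big)^{3/2}.\tag{9}$$

*Proof.* Fix a small $\varepsilon>0$, apply Lemma 3, and choose
$$g_m=(1-\varepsilon)\,g\,(s_m/S)^{1/3}.$$
By (1),
$$\sum_m\pi_mg_m^2=(1-\varepsilon)^2g^2,\qquad\sum_m\frac{\pi_ms_m}{g_m}=\frac S{(1-\varepsilon)g}.\tag{10}$$

*Step 1: The first emission.* Suppose that the plant is held in level $k$. On $F_m$, the total Hamiltonian is
$$(z_k-z_m)g_mY_m+\sum_{j\ne m}\omega_{mj}R_{mj}+\Lambda D,\qquad D=\sum_{j\ne m}(z_k-z_j)P_{mj}.$$
For the analysis, we count emissions in all channels, including the resets. Between emissions, the unnormalized state evolves by a contraction semigroup with generator $B_\Lambda=B_0-\mathbf i\Lambda D$, where $B_0$ does not depend on $\Lambda$.

Let $m\ne k$. The eigenspaces of $D$ are its kernel $\mathrm{span}\{u_0^m,u_1^m\}\oplus F'_{mk}$ and the other branches $F'_{mj}$. Let $\bar B$ be the block diagonal part of $B_0$ with respect to these eigenspaces. Since $\langle u_1,Ru_1\rangle=0$, the other branches contribute nothing to the block of $\bar B$ on the kernel. After a possible change of sign of $u_0$, this block is
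$$\omega_{mk}A-\tfrac\eta2\big(I-|u_0\rangle\langle u_0|\big).\tag{11}$$

The matrix (11) is Hurwitz. Indeed, its Hermitian part is at most $-\frac\eta2(I-|u_0\rangle\langle u_0|)$. An eigenvalue with nonnegative real part would therefore have $u_0$ as an eigenvector, whereas $Au_0=u_1$. The other blocks have Hermitian part at most $-\eta I/2$, so $\bar B$ is Hurwitz.

The matrix $e^{\mathbf i\Lambda Dt}e^{B_\Lambda t}$ solves a linear differential equation whose coefficient is $\bar B$ plus terms oscillating at frequencies proportional to $\Lambda$. Integration by parts and Gronwall's inequality show that it converges to $e^{\bar Bt}$ as $\Lambda\to\infty$, uniformly on bounded time intervals. Choose $T_0$ with $\|e^{\bar BT_0}\|<1/2$. Then $\|e^{B_\Lambda T_0}\|\le1/2$ for all large $\Lambda$, so $e^{B_\Lambda t}$ decays exponentially, uniformly in such $\Lambda$.

Starting from $u_0^m$, the mean time to the first emission and the probability that it occurs in the channel $L_{mk}$ are
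$$T_{mk}=\int_0^\infty\|e^{B_\Lambda t}u_0^m\|^2dt,\qquad p_{mk}=\omega_{mk}\int_0^\infty|\langle\chi_{mk},e^{B_\Lambda t}u_0^m\rangle|^2dt.$$
By dominated convergence, as $\Lambda\to\infty$ these tend to the corresponding integrals for (11). Those integrals are continuous at $\eta=0$, because $A$ is Hurwitz. By Lemma 3, taking $\eta$ small and then $\Lambda$ large makes $T_{mk}$ arbitrarily close to $\tau/\omega_{mk}$ and $p_{mk}$ arbitrarily close to $1$, for all $m\ne k$ simultaneously.

*Step 2: Convergence for a constant plant variable.* With the plant held in level $k$, the vector $u_0^k$ is annihilated by the total Hamiltonian and by all the coupling operators of the observer. Between emissions, every component orthogonal to $u_0^k$ decays. For the blocks $m\neq k$ this follows from Step 1, and for the block $k$ it follows from the resets.

Each emission leaves the observer in some state $u_0^m$. If $m\ne k$, the next emission leads to $u_0^k$ with probability $p_{mk}\ge1/2$. Hence every initial state converges to $\sigma_k=|u_0^k\rangle\langle u_0^k|$.

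Let $\mathcal L_k$ be the Lindblad generator of the observer when $z_p=z_k$. Since the dimension is finite, the convergence is exponential:
$$\|e^{\mathcal L_kt}\rho-(\operatorname{Tr}\rho)\sigma_k\|_1\le c_1e^{-c_2t}\|\rho\|_1.\tag{12}$$
The total error starting from $u_0^m$ is
$$W_{mk}=\int_0^\infty\operatorname{Tr}\big[(Z-z_k)^2e^{\mathcal L_kt}\sigma_m\big]dt,$$
which is finite by (12). Conditioning on the first emission gives, for $m\neq k$,
$$W_{mk}\le\Delta_{mk}^2T_{mk}+(1-p_{mk})\max_{m'}W_{m'k}.$$
In particular, $\max_mW_{mk}\le2\max_{m\neq k}\Delta_{mk}^2T_{mk}$ remains bounded in the limit of Step 1. We can therefore fix $\eta$ and $\Lambda$ so that
$$W_{mk}\le(1+\varepsilon)\,\tau\,\Delta_{mk}/g_m\quad\text{for all }m\ne k.\tag{13}$$

*Step 3: Slow jumps.* Now let $\gamma>0$. The plant and observer form a finite dimensional Markovian system, so the time averages of the diagonal blocks of their joint state converge. The limits $\rho_k$ satisfy $\operatorname{Tr}\rho_k=\pi_k$ and
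$$(\gamma q_k-\mathcal L_k)\rho_k=\gamma\sum_iq_{ik}\rho_i.$$
Equivalently,
$$\rho_k=\gamma\sum_iq_{ik}\int_0^\infty e^{-\gamma q_kt}e^{\mathcal L_kt}\rho_i\,dt.\tag{14}$$
Using (12) and $\sum_i\pi_iq_{ik}=\pi_kq_k$, we obtain $\rho_k=\pi_k\sigma_k+O(\gamma)$. Hence the left side of (3) is at most
$$\sum_k\operatorname{Tr}(X^2\rho_k)=\sum_k\pi_kg_k^2+O(\gamma).$$
By (10), the observer is admissible for small $\gamma$.

Next, we substitute $\rho_i=\pi_i\sigma_i+O(\gamma)$ into the right side of (14). Since $(Z-z_k)\sigma_k=0$, the bound (12) gives
$$\mathcal J=\sum_k\operatorname{Tr}\big[(Z-z_k)^2\rho_k\big]=\gamma\sum_{i,k}\pi_iq_{ik}W_{ik}+O(\gamma^2).$$
By (10) and (13),
$$\mathcal J\le\frac{(1+\varepsilon)(C+\varepsilon)}{1-\varepsilon}\,\frac{S\gamma}g+O(\gamma^2).$$
Choosing $\varepsilon$ small proves the first claim, and (9) then follows from Theorem 1. ∎

The same observer also applies when $\gamma=0$, as in [3]. By Step 2, its estimate then equals $z_p$ exactly from a finite random time onwards.

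The formula (9) is asymptotic, and the dimension of the observer may grow as $\varepsilon'\to0$. Also, the large parameter $\Lambda$ makes $X$ large on states which are rarely occupied, as the average constraint (3) allows. For a qubit, each block has only one branch, so we may take $\Lambda=0$.

We now apply these results to a qubit with $z_p=\sigma_3$ which flips in each direction at rate $\gamma$. Here $S=2$, so (9) gives
$$\mathcal J^*=(2.752\ldots+o(1))\,\gamma/g.$$
A four level observer, based on the two level detector of [15], comes close to this value. It has the basis $u_0^\pm,u_1^\pm$, and
$$X=g(Y_++Y_-),\qquad\mathcal H_o=-g(Y_+-Y_-),\qquad L_\pm=\sqrt\kappa\,|u_0^\mp\rangle\langle u_1^\pm|.$$
The estimate changes sign at each count. Since $X^2=g^2I$, this observer is admissible for every $\gamma$.

After changing the sign of $u_1^+$, the Hamiltonian in either block is $2gY$ when the estimate is wrong and zero when it is right. Let $x_0,x_1,x_c$ be the populations of $u_0,u_1$ and the real part of their coherence, summed over the two cases in which the estimate is wrong. Define $y_0,y_1,y_c$ likewise for a right estimate. The steady state equations are
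$$
\begin{aligned}
&\gamma(y_0-x_0)=\kappa x_1,\qquad\gamma(x_1-y_1)=\kappa y_1,\qquad\gamma(x_c-y_c)=\tfrac\kappa2y_c,\\
&4gx_c=\kappa(x_1+y_1),\qquad2g(x_0-x_1)=\tfrac\kappa2(x_c+y_c),
\end{aligned}
$$
together with $x_0+x_1+y_0+y_1=1$. Solving them, the error probability $P_e=x_0+x_1$ satisfies
$$\frac{P_e}{1-2P_e}=\frac{2\gamma(\kappa+\gamma)}{\kappa^2}+\frac{\gamma(\kappa+4\gamma)}{16g^2}.$$
With $\kappa=4\sqrt2\,g$, we obtain for every $\gamma>0$
$$\mathcal J=4P_e\le2\sqrt2\,\frac\gamma g+\frac54\Big(\frac\gamma g\Big)^2.$$
The leading term is within 3% of the least value possible for any observer.

## V. Comparison with Linear Observers and the Kalman Filter

We call an observer *linear with homodyne detection* if $\Omega$ is a Gaussian state, and if $X(t)$ and the measured signals are real affine functions of canonical variables with deterministic coefficients. This class contains the observer of [3]. It also allows any number of modes, time varying coefficients, squeezing, amplification and linear feedback.

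Let $\mathcal J_{\rm hom}$ be the least error over admissible observers in this class when $\hat z(t)$ is any function of the record up to time $t$. Let $\mathcal J_{\rm lin}$ be the least error when this function is affine, as it is for the Kalman filters of [3], [5].

For such an observer, the commutators of the $X(t)$ are scalars. Hence $V_\zeta(t,0)$ equals $\exp(-\mathbf i\int_0^t\zeta X\,ds)$ up to a phase, and it displaces every canonical variable by a scalar. It follows that, given $\zeta$, the record is Gaussian, and that neither its covariance nor $v(t)=v_\zeta(t)$ depends on $\zeta$.

Let $G$ be an affine function of the record up to time $t$, with conditional standard deviation $\sigma_G$. Its displacement is $\mathbf i\int_0^t\zeta(s)[X(s),G]ds$. The uncertainty relation $|[X(s),G]|\le2\sqrt{v(s)}\,\sigma_G$ therefore gives
$$\big|\langle G\rangle_\zeta-\langle G\rangle_{\zeta'}\big|\le2\sigma_G\int_0^t|\zeta(s)-\zeta'(s)|\sqrt{v(s)}\,ds.\tag{15}$$

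**Theorem 3.** *There are positive constants $c,c'$, depending only on the $z_i$ and $q_{ij}$, such that for all sufficiently small $\gamma/g$,*
$$c\Big(\frac\gamma g\Big)^{2/3}\le\mathcal J_{\rm lin}\le c'\Big(\frac\gamma g\Big)^{2/3},$$
$$c\,\frac\gamma g\sqrt{\log\frac g\gamma}\le\mathcal J_{\rm hom}\le c'\,\frac\gamma g\sqrt{\log\frac g\gamma}.$$
*Both upper bounds hold for the single oscillator observer of [3] with suitable damping.*

*Proof.* For the lower bounds, let $h>0$ satisfy $\gamma\bar qh\le1$. Both choices of $h$ below have this property when $\gamma/g$ is small. By (3) and the Cauchy–Schwarz and Markov inequalities, the times $t$ for which
$$\int_{t-h}^t\sqrt{v(s)}\,ds\le2gh\tag{16}$$
have lower density at least $3/4$. It suffices to bound the error at these times.

We condition on the path up to $t-h$, when the plant is in level $i$, and define $\zeta_0$ and $\zeta_{j\nu}$ on $[t-h,t]$ as before. Let $\epsilon_0$ and $\epsilon_{j\nu}$ be the mean square errors at time $t$ along these paths. As in (5), the conditional error is at least
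$$e^{-1}\Big(\epsilon_0+\gamma\sum_jq_{ij}\int_{t-h}^t\epsilon_{j\nu}\,d\nu\Big)\ \ge\ e^{-1}\gamma\sum_jq_{ij}\int_{t-h}^t(\epsilon_0+\epsilon_{j\nu})\,d\nu.\tag{17}$$

*Affine filters.* Take $h=(\gamma g^2)^{-1/3}$ and $G=\hat z(t)$. If $\sigma_G\ge1/(8gh)$, the error is at least $\sigma_G^2\ge(\gamma/g)^{2/3}/64$.

Otherwise, (15) and (16) show that the means of $G$ along $\zeta_0$ and $\zeta_{j\nu}$ differ by at most $\Delta_{ij}/2$. The two biases then differ by at least $\delta/2$, so $\epsilon_0+\epsilon_{j\nu}\ge\delta^2/8$. By (17), the error is at least $\gamma hq_i\delta^2/(8e)$. Since $\gamma h=(\gamma/g)^{2/3}$, this proves the first lower bound.

*Arbitrary filters.* Take $h=b/(4\Delta g)$, where $b^2=\frac12\log(g/\gamma)$. Let $\mathbb P_0$ and $\mathbb P_{j\nu}$ be the laws of the record along the two paths. By (15) and (16), these Gaussian laws differ by a shift of Cameron–Martin norm at most $b$. By the Cameron–Martin formula [20], their likelihood ratio has second moment at most $e^{b^2}$. Hence every event $\mathcal A$ satisfies
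$$\mathbb P_{j\nu}(\mathcal A)^2\le e^{b^2}\,\mathbb P_0(\mathcal A).$$

Let $\mathcal A=\{|\hat z(t)-z_i|\ge\delta/2\}$. If $\mathbb P_{j\nu}(\mathcal A)\ge1/2$ for some $j$ and $\nu$, then $\epsilon_0\ge(\delta^2/16)\sqrt{\gamma/g}$. Otherwise, $\epsilon_{j\nu}\ge\delta^2/8$ for all $j$ and $\nu$. In either case, (17) gives the second lower bound for small $\gamma/g$.

*Upper bounds.* Consider the observer of [3] with $\omega_o=0$, damping $\kappa$ and $\|\beta\|=g$, started in the vacuum. It is described by the QSDEs
$$dx_o=-\tfrac\kappa2x_o\,dt+2J\beta\,\zeta\,dt-\sqrt\kappa\,dw,\qquad dy_o=\sqrt\kappa\,x_o\,dt+dw,$$
where $J$ is the $2\times2$ symplectic matrix and $w$ is the vacuum input field. With the homodyne quadrature chosen in [3], the measured output satisfies
$$dz_o=\Big(\frac\kappa2\int_0^te^{-\kappa(t-s)/2}\zeta(s)\,ds\Big)dt+dn,$$
where $n$ is a Wiener process of intensity $\kappa/(16g^2)$, independent of $\zeta$.

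Take $\hat z(t)=\kappa\big(z_o(t)-z_o(t-1/\kappa)\big)$. Up to a decaying transient, this is an average of past values of $\zeta$ with mean lag $5/(2\kappa)$, plus Gaussian noise of variance $\kappa^2/(16g^2)$. Since $\mathbb E(\zeta(t)-\zeta(t-r))^2\le\Delta^2\bar q\gamma r$, Jensen's inequality shows that the mean square bias is $O(\gamma/\kappa)$. Choosing $\kappa=(\gamma g^2)^{1/3}$ gives the first upper bound.

Finally, round this estimate to the nearest $z_i$. The result is wrong only if the bias or the noise has magnitude at least $\delta/4$. This has probability at most
$$O(\gamma/\kappa)+2\exp\big(-\delta^2g^2/(2\kappa^2)\big).$$
Choosing $\kappa=\delta g/\sqrt{2\log(g/\gamma)}$ gives the second upper bound. ∎

Theorem 3 settles the damping trade-off of [3] up to constant factors. Together with (9), it also shows that $\mathcal J^*/\mathcal J_{\rm hom}\to0$ as $\gamma/g\to0$. Thus no processing of the homodyne record of a linear observer can reach the accuracy of the observer (8).
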